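# A complete dichotomy for the list homomorphism problem in graphs with no long claws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study list homomorphisms to a fixed graph $H$, possibly with loops, from $n$-vertex graphs that exclude a subdivided claw $S_{t,t,t}$ as an induced subgraph. We classify all targets $H$. If $H$ avoids two small configurations, then for every $t$ the problem can be solved in time $n^{O(\log^3 n)}$. Otherwise, for some $t$, it is NP-complete and has no $2^{o(n)}$-time algorithm, unless the ETH fails. The algorithm also works if we exclude any forest of paths and subdivided claws.

Previously the classification was known for irreflexive and for reflexive targets, with subexponential algorithms on the positive side. Okrasa and Rzążewski [STACS 2021] conjectured how it extends to all targets. We show that their criterion fails for a target with six vertices.

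## 1 Introduction

A standard way to understand a hard graph problem is to forbid an induced subgraph $F$ in the input and ask which choices of $F$ help. For many problems, very few do. Unless every component of $F$ is a path or a subdivided claw, the problem stays NP-hard in $F$-free graphs. It even has no $2^{o(n)}$-time algorithm under the Exponential Time Hypothesis (ETH) [13], where $n$ is the number of vertices. This singles out the classes of $P_t$-free and $S_{t,t,t}$-free graphs. Here $P_t$ is the path on $t$ vertices, and $S_{t,t,t}$ consists of three paths with $t$ edges each, glued at a common end.

For Independent Set, both classes admit quasipolynomial algorithms, found by Gartland and Lokshtanov [8] and by Gartland *et al.* [9], respectively. The first algorithm relies on balanced separators dominated by few vertices. Line graphs are claw-free and need not have such separators, so the second algorithm must also compute matchings. In this paper we determine how far the combination of these two methods reaches among coloring problems.

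**List homomorphisms.** Fix a graph $H$, with loops allowed. An instance of $\mathrm{LHom}(H)$ is a graph $G$ with lists $L(v)\subseteq V(H)$. We ask for a map $\varphi\colon V(G)\to V(H)$ that sends edges to edges and satisfies $\varphi(v)\in L(v)$ for all $v$. Feder, Hell, and Huang [6] proved that the problem is polynomial for so-called *bi-arc* graphs $H$ and NP-complete for all others. In the latter case it stays hard in $F$-free graphs for every connected $F$ other than a path or a subdivided claw [17, 18].

Groenland *et al.* [10] gave a subexponential algorithm for $P_t$-free graphs when no two vertices of $H$ have two common neighbors. This condition is tight for weighted homomorphisms [16]. For lists, Okrasa and Rzążewski [17] found the exact condition, which uses the following notions.

Two vertices of $H$ are *incomparable* if neither of their neighborhoods contains the other. A *pair* will always mean a set of two incomparable vertices. A *predator* consists of two pairs that are complete to each other. The graph $H$ is *predacious* if one of its non-bi-arc *factors* contains a predator (we recall what we need about factors in Section 5). If $H$ is not predacious, then $\mathrm{LHom}(H)$ is quasipolynomial in $P_t$-free graphs for every $t$. Otherwise it is hard for some $t$.

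For subdivided claws, the same paper settles two cases. Irreflexive targets admit a subexponential algorithm if they are non-predacious and triangle-free, and are hard otherwise. Reflexive targets are hard unless they are bi-arc. The general case was left as a conjecture.

**Conjecture (Okrasa, Rzążewski [17]).** *Assume the ETH and let $H$ be a non-bi-arc graph. Then $\mathrm{LHom}(H)$ has a $2^{o(n)}$-time algorithm in $S_{t,t,t}$-free graphs for all $t$ exactly when $H$ is not predacious, has no triangle on three loopless vertices, and has no non-bi-arc factor with two incomparable looped vertices.*

**The dichotomy.** For pairs $\{a,b\}$ and $\{c,d\}$ we write
$$(a,b)\to(c,d)\quad\text{if}\quad ac,\,bd\in E(H)\ \text{ and }\ ad\notin E(H).$$
In this case we call the two pairs *linked*. Connected components of the linking relation are called *classes*. For a class $\mathcal C$, let $H_{\mathcal C}$ be the subgraph of $H$ induced by the union of its pairs.

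A *conservative polymorphism* of a graph is an operation $f$ on its vertices such that $f(x_1,\dots,x_k)\in\{x_1,\dots,x_k\}$, and $f(x)$ is adjacent to $f(y)$ whenever $x_i$ is adjacent to $y_i$ for all $i$. A class $\mathcal C$ is *hard* if every conservative polymorphism of $H_{\mathcal C}$ acts as a projection on each pair of $\mathcal C$. By Post's classification [20], it suffices to check arity at most three, so this is decidable.

A *double triangle* consists of pairs $\{a_1,b_1\},\{a_2,b_2\},\{a_3,b_3\}$ with $a_ia_j,\,b_ib_j\in E(H)$ for all $i\ne j$. The pairs in a predator or a double triangle need not be distinct or disjoint. We say that $H$ is *obstructed* if some hard class contains both pairs of a predator or all three pairs of a double triangle.

**Theorem 1.** *Let $H$ be a fixed graph.*

*(a) If $H$ is not obstructed, then for every graph $F$ whose components are paths and subdivided claws, $\mathrm{LHom}(H)$ can be solved in time $n^{O(\log^3 n)}$ in $F$-free graphs.*

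*(b) Otherwise, there is $t$ such that $\mathrm{LHom}(H)$ is NP-complete in $S_{t,t,t}$-free graphs and cannot be solved there in time $2^{o(n)}$, unless the ETH fails.*

For example, the six-cycle with one loop is not bi-arc, but it has no predator and no double triangle, so it falls under (a). The boundary in Theorem 1 is not the conjectured one.

**Theorem 2.** *There is an obstructed non-bi-arc graph on six vertices that is not predacious, has no loopless triangle, and has no factor with two incomparable looped vertices. Thus, assuming the ETH, the conjecture is false.*

**Techniques.** We first reduce to instances in which all lists belong to one class. Classes take over the role of the factors from [15, 17], and the arrows above are those of the pair digraph of Hell and Rafiey [11]. If the class has no predator, every edge allows a useful branching, as in [10, 16, 17]. If it also has no double triangle, every triangle has default colors from which at most one vertex may deviate. This is a matching constraint, and it lets us use the structural results of [1, 9].

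To control the branching we use the buckets of Pilipczuk, Pilipczuk, and Rzążewski [19]. As in [9], we remove a separator by attacking only the part of it that leads to the rest of the graph.

## 2 Classes of pairs

Let $h=|V(H)|$. We call the vertices of $H$ *colors*, and list homomorphisms *colorings*. By $N(\cdot)$ and $N[\cdot]$ we denote open and closed neighborhoods; a looped color belongs to its own open neighborhood. A *subinstance* is obtained by deleting vertices and shrinking lists. An instance *reduces to $q$ subinstances* if it can be solved in time $q\cdot n^{O(1)}$ using the answers to at most $q$ adaptively chosen subinstances.

Let $f$ be a conservative polymorphism of $H_{\mathcal C}$ and let $\{a,b\}\in\mathcal C$. By $f_{ab}$ we denote the Boolean function induced by $f$ on $\{a,b\}$, reading $a$ as $0$ and $b$ as $1$.

**Lemma 3.** *If $(a,b)\to(c,d)$, then $f_{ab}=f_{cd}$. Consequently, if $f$ is the $i$-th projection on one pair of $\mathcal C$, then it is the $i$-th projection on all of them.*

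*Proof.* If $f_{ab}(x)=0$, then the value of $f$ on the corresponding tuple over $\{c,d\}$ is adjacent to $a$, so it equals $c$. Thus every arrow $(a,b)\to(c,d)$ gives $f_{cd}\le f_{ab}$.

Choose $a'\in N(a)\setminus N(b)$ and $d'\in N(d)\setminus N(c)$. The set $\{a,d'\}$ is a pair, as witnessed by $c$ and $d$. The set $\{a',d\}$ is a pair, as witnessed by $a$ and $b$. Moreover,
$$(c,d)\to(a,d')\to(a',d)\to(a,b).$$
So both new pairs belong to $\mathcal C$, and $f_{ab}\le f_{cd}$. For the last statement, note that being the $i$-th projection does not depend on how a pair is ordered. ∎

An instance is *$\mathcal C$-pure* if every list has at least two colors and any two colors in one list form a pair of $\mathcal C$. It is *pure* if it is $\mathcal C$-pure for some class $\mathcal C$.

**Lemma 4.** *Every instance reduces to $n^{O(1)}$ pure subinstances.*

*Proof.* Suppose that all lists have size at most $k\le h$. We reduce to $n^{O(1)}$ subinstances, each of which is pure or has lists of size at most $k-1$. The lemma then follows by induction, as the case $k=1$ is trivial.

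We start with preprocessing. Remove $a$ from $L(v)$ if $N(a)\subseteq N(b)$ for another color $b\in L(v)$, or if $a$ has no neighbor in the list of some neighbor of $v$. Reject if a list becomes empty. When neither rule applies, delete the vertices with one-element lists. Now any two colors in one list form a pair.

Call an edge $uv$ *binding* if $L(u)$ is not complete to $L(v)$. The components of the graph of binding edges can be solved separately, and a single vertex is a yes-instance. So assume that the binding edges connect $G$ and that $G$ has at least two vertices.

For an edge $uv$ and $A\subseteq L(v)$, let $N_u(A)$ be the set of colors in $L(u)$ that have a neighbor in $A$. It is nonempty whenever $A$ is. By the definition of linking, we have:

> $(\star)$ If $a,b\in L(v)$ and $c,d\in L(u)$ satisfy $ac,bd\in E(H)$ and $ad\notin E(H)$, then $\{a,b\}$ and $\{c,d\}$ are pairs of the same class.

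Such four colors exist for every binding edge. So if no list contains pairs of two different classes, the instance is pure.

Otherwise, fix a class that contains some, but not all, pairs of some list. Call the pairs of this class *red* and all other pairs *blue*. A *red block* of $v$ is the vertex set of a component, of size at least two, of the graph of red pairs on $L(v)$. Blue blocks are defined in the same way. A neighbor $u$ of $v$ *splits* a set $A\subseteq L(v)$ if two colors of $A$ have different neighborhoods in $L(u)$.

**Claim.** *If $u$ splits a red block $B$ of $v$, then $B'=N_u(B)$ is a red block of $u$, it is split by $v$, and $N_v(B')=B$. The same holds for blue blocks.*

*Proof of Claim.* Take a red pair $\{a,b\}\subseteq B$ with $N_u(a)\ne N_u(b)$, say $N_u(b)\not\subseteq N_u(a)$. By $(\star)$, each color of $N_u(a)$ forms a red pair with each color of $N_u(b)\setminus N_u(a)$. Hence $N_u(a)\cup N_u(b)$ lies in one red block of $u$, and this block is split by $v$.

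The set $B$ is connected by red pairs, and at least one of them is of the above kind. Each of the others joins two colors with the same nonempty neighborhood in $L(u)$. So all of $N_u(B)$ lies in one red block $B'$.

By symmetry, $N_v(B')$ lies in one red block of $v$. It contains $B$, so it equals $B$. Finally, each color of $B'$ has a neighbor in $L(v)$, and thus in $B$. Therefore $B'=N_u(B)$. ■

In the situation of the claim we say that $(v,B)$ and $(u,B')$ are *tied*. Then $B=L(v)$ if and only if $B'=L(u)$. Also, every coloring $\varphi$ has $\varphi(v)\in B$ if and only if $\varphi(u)\in B'$.

**Case 1: some vertex $v_0$ has a block $B_0\ne L(v_0)$.** Consider all $(v,B)$ reachable from $(v_0,B_0)$ by ties. Every coloring uses either all these blocks or none of them. If two of them belong to the same vertex, then they are disjoint, so we can remove $B_0$ from $L(v_0)$.

Otherwise we have one block $B_v\subsetneq L(v)$ for each $v$ in some set $U$. We query the subinstance on $G[U]$ with lists $B_v$, which have size at most $k-1$. If it has no coloring, we again remove $B_0$ from $L(v_0)$.

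If it has a coloring $\psi$, which we can find with polynomially many further queries, we remove $B_v\setminus\{\psi(v)\}$ from $L(v)$ for all $v\in U$. This is safe. Indeed, no vertex outside $U$ splits any $B_v$, so a coloring that uses the blocks may be replaced by $\psi$ on $U$.

In each situation some list shrinks, and we return to the preprocessing. This happens at most $hn$ times.

**Case 2: every block is a whole list.** If $uv$ is binding, then $u$ splits $L(v)$. By the claim and the connectivity of $G$, every list is both a red block and a blue block.

A *module* of $L(v)$ is a set $M\subseteq L(v)$ such that, for each $b\in L(v)\setminus M$, the pairs $\{a,b\}$ with $a\in M$ are all red or all blue. The red graph and its complement are both connected. So, by Gallai's theorem [7], the maximal proper modules partition $L(v)$.

Let $uv$ be binding and let $c\in L(u)$. The set $N_v(c)$ is a module. Indeed, take $b\in L(v)\setminus N_v(c)$ and $d\in N_u(b)$. By $(\star)$, all pairs $\{a,b\}$ with $a\in N_v(c)$ are in the class of $\{c,d\}$.

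This module is proper. Otherwise, take $d\in L(u)$ with $N_v(d)\ne L(v)$. By $(\star)$, all pairs between $N_v(d)$ and the rest of $L(v)$ are in the class of $\{c,d\}$. This disconnects the red or the blue graph, a contradiction.

So each color of $L(u)$ has neighbors in exactly one maximal proper module of $L(v)$. Let $M$ be one of these modules. Then $N_u(M)\neq L(u)$. Take $d\in L(u)\setminus N_u(M)$ and $b\in N_v(d)$, so $b\notin M$. For $c\in N_u(M)$ with a neighbor $a\in M$, the pair $\{c,d\}$ is in the class of $\{a,b\}$. Whether the latter is red does not depend on $a$. Thus $N_u(M)$ is a proper module of $L(u)$.

It follows that the maximal proper module used by a coloring at $v$ determines the one used at $u$. We guess this module at one vertex and propagate it along a spanning tree of binding edges. This gives at most $k$ subinstances with lists of size at most $k-1$. ∎

For classes that are not hard we use the multi-sorted form of the dichotomy for conservative constraints.

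**Theorem 5 (Bulatov [2]).** *Let $H'$ be a graph and $\mathcal L$ a family of subsets of $V(H')$. Suppose that for every two-element subset $P$ of a member of $\mathcal L$, some conservative polymorphism of $H'$ is a semilattice, majority, or minority operation on $P$. Then instances of $\mathrm{LHom}(H')$ with all lists in $\mathcal L$ are solvable in polynomial time.*

## 3 Algorithm

We call an instance *thin* if it has the following two properties, both of which pass to subinstances.

- **(T1)** For no edge $uv$ is a two-element subset of $L(u)$ complete to a two-element subset of $L(v)$.
- **(T2)** Any two colorings of a triangle of $G$ agree on at least one of its vertices.

**Theorem 6.** *Let $F$ be a graph whose components are paths and subdivided claws. Thin instances on $F$-free graphs can be solved in time $n^{O(\log^3 n)}$.*

*Proof of Theorem 1 (a), assuming Theorem 6.* By Lemma 4, it suffices to solve $\mathcal C$-pure instances.

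Suppose that $\mathcal C$ is not hard. By Lemma 3, some conservative polymorphism of $H_{\mathcal C}$ is a projection on no pair of $\mathcal C$. By Post's classification [20], each pair then carries a semilattice, majority, or minority operation induced by a conservative polymorphism. So Theorem 5 applies.

If $\mathcal C$ is hard, then it contains no predator and no double triangle. So the instance is thin, and Theorem 6 applies. ∎

The rest of this section proves Theorem 6. To *clean* an instance, repeatedly remove a color from $L(v)$ if it does not extend to a coloring of some edge or triangle containing $v$. Reject if a list becomes empty. At the end, delete all vertices with one-element lists. We clean every subinstance as soon as it is created.

### 3.1 Triangles

**Lemma 7.** *Let $u_1u_2u_3$ be a triangle in a clean thin instance. There are colors $d_i\in L(u_i)$ such that, for $i\ne j$, colors $a\in L(u_i)$ and $b\in L(u_j)$ are adjacent if and only if $a=d_i$ or $b=d_j$.*

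*Proof.* View the colorings of the triangle as triples. Each coordinate takes at least two values, so some two triples differ in at least two coordinates. By (T2) and symmetry, they are $(a,b,c)$ and $(a',b',c)$ with $a\ne a'$ and $b\neq b'$.

A triple whose last entry is not $c$ must agree with each of them somewhere. So it starts with $(a,b')$ or with $(a',b)$. By (T1), these two options cannot both occur. Say that the first one occurs, in a triple $(a,b',c')$ with $c'\neq c$.

Every triple ending with $c$ agrees with $(a,b',c')$ in one of the first two coordinates. Hence every triple differs from $(d_1,d_2,d_3):=(a,b',c)$ in at most one coordinate.

Each list has a color other than $d_i$, and each such color occurs in a triple. Therefore $d_i$ is adjacent to all colors of $L(u_j)$ for $j\neq i$. Any further adjacency would violate (T1). ∎

So if an edge $uv$ lies in a triangle, exactly one color of $L(u)$ is adjacent to all of $L(v)$. We denote it by $d(u,v)$. For every triangle $uvw$ we have $d(u,v)=d(u,w)$.

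### 3.2 Extended strip decompositions

An *extended strip decomposition* [4] of $G$ consists of a simple graph $D$, whose vertices we call *nodes*, and a partition of $V(G)$ into possibly empty sets $\eta(o)$. Here $o$ ranges over the nodes, edges, and triangles of $D$. Each edge $e=xy$ has two *interfaces* $\eta(e,x),\eta(e,y)\subseteq\eta(e)$, and we write $M_e$ for their intersection. Interfaces of different edges at the same node are complete to each other. Every edge of $G$ lies inside one set $\eta(o)$, or joins

- $\eta(e,x)$ and $\eta(e',x)$ for edges $e\ne e'$ at a node $x$, or
- $\eta(x)$ and $\eta(e,x)$ for an edge $e$ at a node $x$, or
- $\eta(T)$ and $M_e$ for an edge $e$ of a triangle $T$.

The decomposition is *rigid* if all interfaces are nonempty and $\eta(x)\neq\emptyset$ for every isolated node $x$. In that case $D$ has $O(n)$ nodes. The *particles* are the sets $\eta(x)$ for isolated nodes $x$, and the sets
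$$A_{xy}=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_{z}\eta(xyz)\qquad\text{for } xy\in E(D).$$
The other particles used in the literature are subsets of these.

Both results below concern $S_{t,t,t}$-free graphs $G$ with nonnegative integer vertex weights $w$. Both are algorithms that run in polynomial time for fixed $t$.

**Theorem 8.**

*(i) (Bourneuf et al. [1, Theorem 3].) One can find a set $S$ of at most $3t+11$ vertices and a rigid extended strip decomposition of $G-N[S]$ whose particles have weight at most $w(G)/2$.*

*(ii) (Gartland et al. [9, Lemma 1.8].) There is a constant $c_t$ with the following property. Let $\tau\ge w(G)$ and $v\in V(G)$. Given a rigid extended strip decomposition of $G-v$ whose particles have weight at most $\tau/2$, one can find either such a decomposition of $G$, or a set $Z$ of at most $c_t$ vertices such that all components of $G-N[Z]$ have weight at most $0.99\tau$.*

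Put $\kappa=c_t+3t+11$. For $Y\subseteq V(G)$, a *$Y$-separator* is a set $X$ of at most $\kappa$ vertices such that each component of $G-N[X]$ has at most $0.99|Y|$ vertices of $Y$.

**Lemma 9.** *Consider a clean thin instance on an $S_{t,t,t}$-free graph $G$, and a nonempty set $Y\subseteq V(G)$. In polynomial time we can either find a $Y$-separator, or reduce the instance to $n^{O(1)}$ subinstances, each with at most $|Y|/2$ vertices of $Y$.*

*Proof.* Let the weight of a set be its number of vertices in $Y$. Apply Theorem 8 (i), and then add the vertices of $N[S]$ back one by one using (ii) with $\tau=|Y|$. If some step returns $Z$, then $S\cup Z$ is a $Y$-separator. Otherwise we obtain a rigid decomposition of $G$ with particles of weight at most $|Y|/2$.

**Step 1: simplifying the decomposition.** The neighborhood of $A_{xy}$ is dominated by any vertex of $\eta(xy,x)$ together with any vertex of $\eta(xy,y)$. The particle of an isolated node has no neighbors. So a particle of weight between $|Y|/10$ and $|Y|/2$ yields a $Y$-separator. As long as all particles are lighter than $|Y|/10$, we apply one of the following operations.

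- If $xyz$ is a triangle with $\eta(xyz)\ne\emptyset$ and $M_{xz}=\emptyset$, move the contents of $\eta(xyz)$ to $\eta(y)$.
- If a node $x$ has exactly two neighbors $y,z$, delete $x$, and add the edge $yz$ with empty sets if it is absent. Move $\eta(x)$, $\eta(xy)$, $\eta(xz)$, and $\eta(xyz)$ (if defined) into $\eta(yz)$. Add $\eta(xy,y)$ to $\eta(yz,y)$ and $\eta(xz,z)$ to $\eta(yz,z)$. New triangles get empty sets.

Each operation gives a rigid decomposition. Every new particle is covered by three old ones, so its weight is below $|Y|/2$. The number of nodes plus the number of triangles with nonempty sets decreases.

Hence, unless we find a $Y$-separator, we reach a decomposition with particles of weight at most $|Y|/2$ and with two further properties. No node has degree two. Moreover, if $\eta(T)\ne\emptyset$, then $M_e\neq\emptyset$ for all edges $e$ of $T$. From now on we ignore triangles $T$ with $\eta(T)=\emptyset$.

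**Step 2: default colors.** Let $x$ be a node of degree at least three and let $u\in\eta(e,x)$. Any two vertices from two other, distinct interfaces at $x$ form a triangle with $u$. So $d(u,v)$ is the same for all $v$ in the other interfaces at $x$. We call it the *default* $d_x(u)$.

By Lemma 7, an assignment of list colors respects all edges between different interfaces at $x$ if and only if it deviates from $d_x$ on at most one interface.

Let $xyz$ be a triangle of $D$ and let $u\in M_{xy}$. Choose $v\in M_{xz}$ and $w\in M_{yz}$. Then $uvw$ is a triangle, so
$$d_x(u)=d(u,v)=d(u,w)=d_y(u).\tag{1}$$

**Step 3: splitting the instance.** A *selection* is a family of pairwise disjoint sets $I_e\subseteq e$, for $e\in E(D)$, that covers all nodes of degree one. It partitions $V(G)$ into the following *parts*:

- for each edge $e$, the set $U(e,I_e)$, consisting of $\eta(e)$, the sets $\eta(x)$ for $x\in I_e$, and, if $I_e=e$, the sets $\eta(T)$ for triangles $T$ containing $e$;
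- the set $\eta(x)$, for each node $x$ that is not covered;
- the set $\eta(T)$, for each triangle $T$ that has no edge $e$ with $I_e=e$.

With each part $U$ we associate a *test*. This is the subinstance on $U$ with the lists restricted by two rules.

1. If $U=U(e,I)$ and $x\in e\setminus I$, then each $u\in\eta(e,x)$ must get the color $d_x(u)$.
2. If $v\in U$ lies in a set $\eta(x)$ or $\eta(T)$ and has a neighbor $u\notin U$, then the color of $v$ must be adjacent to the default of $u$. This default is $d_x(u)$ in the first case, and the common value (1) in the second.

A test depends only on $(e,I)$, on $x$, or on $T$, and not on the rest of the selection. So there are polynomially many tests, each contained in a particle.

We claim that the instance has a coloring if and only if all tests of some selection have colorings. Given a coloring, put $x$ in $I_e$ if $x\in e$ has degree one, or if the coloring deviates from $d_x$ on $\eta(e,x)$. By Step 2 this is a selection, and the coloring satisfies all its tests.

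Conversely, combine the colorings of the tests of a selection, and consider an edge of $G$ between two parts. If it joins two interfaces at a node, then one of them has default colors by rule 1, so the edge is respected. Otherwise it joins a vertex of some $\eta(x)$ or $\eta(T)$ to an interface vertex $u$. Rule 1 gives $u$ its default color, and rule 2 ensures that the edge is respected.

**Step 4: finding a selection.** We adapt the matching construction of Chudnovsky *et al.* [3]. Let $c(e,I)$, $c(x)$, and $c(T)$ be $0$ if the corresponding test has a coloring, and $1$ otherwise. For a node $x$ of degree one, set $c(x)=1$, and set $c(e,I)=1$ whenever $x\in e\setminus I$. We look for a family of pairwise disjoint sets $I_e\subseteq e$ whose parts have total cost $0$.

Each node is covered at most once, and each triangle has at most one edge with $I_e=e$. So the total cost equals
$$\sum_x c(x)+\sum_T c(T)+\sum_e c'(e,I_e),$$
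where
$$c'(e,I)=c(e,I)-\sum_{x\in I}c(x)-[I=e]\sum_{T\supset e}c(T).$$

For each edge $e$ of $D$, add a new node $z_e$ adjacent to both ends of $e$. Matchings in the resulting graph correspond exactly to disjoint families: the edge $e$ stands for $I_e=e$, and the edge $z_ex$ stands for $I_e=\{x\}$. Give the edge that stands for $I_e=I$ the weight $c'(e,I)-c'(e,\emptyset)$. A minimum-weight matching [5] then gives the minimum total cost. ∎

### 3.3 Branching

Fix families $\mathcal B_1,\dots,\mathcal B_m$ of vertex sets of bounded size, called *buckets*. A set is *alive* in a subinstance $(G',L')$ if it is contained in $V(G')$. Define the *mass* $\mu_i$ of $\mathcal B_i$ and the *potential* $\Phi$ by
$$\mu_i=\sum_{\text{alive }Q\in\mathcal B_i}\ \prod_{u\in Q}|L'(u)|,\qquad \Phi=\frac1m\sum_{i:\ \mu_i>0}(1+\ln\mu_i).$$
We have $0\le\Phi=O(\log n)$, and $\Phi$ does not increase when we pass to a subinstance.

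**Lemma 10.** *Let $X$ be a set of at most $k$ vertices in a clean thin subinstance, and let $\delta>0$. Suppose that at least $\delta m$ buckets have positive mass and have all their alive sets meeting $N[X]$. Then we can find $v\in X$ and a color $a$ in its list such that fixing $v$ to $a$ and cleaning either rejects the subinstance or decreases $\Phi$ by at least $\delta/(k^2h^3)$.*

*Proof.* There are at most $kh$ choices $(v,a)$. Say that a choice *damages* an alive set $Q$ if $Q$ contains $v$, or contains a neighbor of $v$ whose list has a color nonadjacent to $a$. By (T1), every alive set meeting $N[X]$ is damaged by some choice.

So, in each of the given buckets, some choice damages at least a $1/(kh)$ fraction of the mass. One choice does so for at least $\delta m/(kh)$ buckets. After we make it and clean, each damaged set loses a vertex or a color, and thus at least a $1/h$ fraction of its contribution. Hence each of these buckets loses at least a $1/(kh^2)$ fraction of its mass, and its term in the sum drops by at least $1/(kh^2)$. ∎

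To *branch on $X$* means to solve two subinstances: one with $v$ fixed to $a$, and one with $a$ removed from the list of $v$.

We will use recursions in which each call has $n^{O(1)}$ children, and $\Phi$ drops by a fixed positive constant in all of them but at most one. In the exceptional child some list shrinks. A root-to-leaf path then has $O(\log n)$ steps of the first kind and at most $hn$ exceptional steps. So such a recursion has $n^{O(\log n)}$ calls.

**Lemma 11.** *Fix $r$ and $\varepsilon>0$. Consider a thin instance on an $S_{t,t,t}$-free graph $G$, and a nonempty set $Y\subseteq V(G)$. The instance reduces to $n^{O(\log n)}$ subinstances in which every ball of radius $r$ contains at most $\varepsilon|Y|$ vertices of $Y$. Distances are measured in the subinstance.*

*Proof.* For each $(y,y')\in Y^2$, create a bucket consisting of the vertex sets of all $y$–$y'$ paths with at most $2r$ edges. So $m=|Y|^2$.

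Suppose that some ball of radius $r$ in the current subinstance meets $Y$ in a set $Y'$ with $|Y'|>\varepsilon|Y|$. Then all buckets indexed by $Y'\times Y'$ have positive mass. Apply Lemma 9 to $Y'$.

If it returns subinstances, we recurse on them. Each has lost at least half of $Y'$, so at least $\varepsilon^2m/2$ buckets have lost all their mass. Thus $\Phi$ drops by at least $\varepsilon^2/2$.

Otherwise it returns a $Y'$-separator $X$. At most $0.99|Y'|^2$ elements of $Y'\times Y'$ have both entries in one component left after deleting $N[X]$. For the others, every alive path meets $N[X]$. We branch on $X$, using Lemma 10 with $\delta=0.01\varepsilon^2$.

The recursion has the form described above, and it stops when no such ball exists. ∎

*Proof of Theorem 6.* Choose $s$ and $t\ge2$ such that $F$ is an induced subgraph of the disjoint union of $s$ copies of $S_{t,t,t}$.

We first eliminate all induced copies of $S_{t,t,t}$, in the spirit of [8]. Use a single bucket, consisting of their vertex sets. While it has positive mass, take a maximal family of alive copies that are pairwise disjoint and nonadjacent, and let $X$ be its union. The family has fewer than $s$ members, and every alive copy meets $N[X]$. So we can branch on $X$ with $\delta=1$. This leaves $n^{O(\log n)}$ subinstances on $S_{t,t,t}$-free graphs.

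It remains to show that such a subinstance, with $n'$ vertices, reduces to $n^{O(\log^2n)}$ subinstances with at most $0.99n'$ vertices each. Recursing to depth $O(\log n)$ then gives the claimed running time.

**Step 1.** Apply Lemma 11 to the set of all vertices, with $r=t$ and $\varepsilon=1/(2\kappa)$. Consider a resulting subinstance on a nonempty graph $G_1$. Every ball of radius $t$ in $G_1$ has at most $n'/(2\kappa)$ vertices.

Apply Lemma 9 with $Y=V(G_1)$. If it returns subinstances, we are done. So let $X$ be a $V(G_1)$-separator. We keep $G_1$ and $X$ fixed, even if vertices of $X$ are deleted later.

**Step 2.** For $p\in X$ and an induced subgraph $G'$ of $G_1$, let $Y_p(G')$ be the set of vertices $x_1$ for which $G_1$ has an induced path $p,x_1,\dots,x_t$ with $x_1,\dots,x_t\in V(G')$. This set can only shrink when $G'$ shrinks.

No three vertices of $Y_p(G')$ are pairwise at distance at least $2t$ in $G'$. Indeed, their paths $x_1,\dots,x_t$ would be pairwise disjoint and nonadjacent, and together with $p$ they would induce $S_{t,t,t}$ in $G_1$. Hence $Y_p(G')$ is always covered by two balls of radius $2t$ in $G'$.

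Now apply Lemma 11 with $Y=Y_p(G')$, $r=2t$, and $\varepsilon=1/3$. In each resulting graph $G''$, the set $Y_p(G'')\subseteq Y$ is covered by two such balls, so it has at most $2|Y|/3$ elements. After $O(\log n)$ rounds it is empty.

We do this for each of the at most $\kappa$ vertices $p\in X$. We obtain $n^{O(\log^2n)}$ subinstances, on graphs $G_2$ with $Y_p(G_2)=\emptyset$ for all $p\in X$.

**Step 3.** We solve each component $K$ of $G_2$ separately. If $K$ avoids $N_{G_1}[X]$, then $|K|\le0.99n'$ by the choice of $X$.

Otherwise, take any $v\in K$ and a shortest path $x_1,\dots,x_\ell=v$ in $K$ from $N_{G_1}[X]$ to $v$. Choose $p\in X$ with $x_1\in N_{G_1}[p]$. Suppose that $\ell\ge t$. The vertices $x_2,\dots,x_\ell$ are outside $N_{G_1}[p]$, so $x_1\neq p$ and $p,x_1,\dots,x_t$ is an induced path. This contradicts $Y_p(G_2)=\emptyset$.

So every vertex of $K$ is within distance $t$ of $X$ in $G_1$. By Step 1, $|K|\le\kappa\cdot n'/(2\kappa)=n'/2$. ∎

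## 4 Hardness results

In this section we prove Theorem 1 (b). Membership in NP is clear. All reductions have linear size, so by the sparsification lemma [13] they give both NP-hardness and the ETH lower bound.

Fix a hard class $\mathcal C$. We begin with a version of the standard indicator construction [14].

**Lemma 12.** *Let $P_1,\dots,P_m\in\mathcal C$ and let $\emptyset\ne R\subseteq P_1\times\dots\times P_m$. There is an instance with distinct, pairwise nonadjacent vertices $z_1,\dots,z_m$ of degree one, with lists $P_1,\dots,P_m$, such that the restrictions of its colorings to $(z_1,\dots,z_m)$ form exactly $R$.*

*Proof.* Let $R=\{r^1,\dots,r^k\}$. Take the vertex set $V(H_{\mathcal C})^k$, and join two distinct tuples if they are adjacent in every coordinate. Give each tuple the list of its entries.

The colorings of this instance are exactly the $k$-ary conservative polymorphisms of $H_{\mathcal C}$. Omitting loops loses nothing, because a tuple adjacent to itself has only looped entries.

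Let $x_j=(r^1_j,\dots,r^k_j)$. Since $\mathcal C$ is hard, Lemma 3 shows that every coloring maps $(x_1,\dots,x_m)$ to some $r^i$. The $i$-th projection realizes $r^i$.

Finally, for $P_j=\{a,b\}$ choose $a'\in N(a)\setminus N(b)$ and $b'\in N(b)\setminus N(a)$. Attach a new path $x_j,y_j,z_j$ with $L(y_j)=\{a',b'\}$ and $L(z_j)=P_j$. It forces $z_j$ to take the color of $x_j$. ∎

To *impose* $R$ on $m$ distinct vertices means to add a fresh copy of this gadget and identify $z_1,\dots,z_m$ with them.

### 4.1 Predators

Suppose that $P,Q\in\mathcal C$ are complete to each other. This case is essentially known [17]. We give the short proof, which uses the biclique construction of [16], because our definitions differ.

We reduce from 3-Sat. Read the colors of $P$, and those of $Q$, as true and false. Create a set $X$ with one vertex with list $P$ for each variable. Create a set $Y$ with one vertex with list $Q$ for each occurrence of a literal. Make $X$ complete to $Y$; these edges restrict nothing.

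For each occurrence, impose that its vertex carries the value of the literal under the color of the variable. For each clause, impose that one of its three vertices is true. The instance has a coloring exactly when the formula is satisfiable.

An induced path has at most three vertices in $X\cup Y$. If it meets both sets, this holds because $X$ is complete to $Y$. Otherwise, note that each component of $G-X$ has at most three vertices of $Y$, and each component of $G-Y$ has at most one vertex of $X$.

The rest of the path consists of at most four subpaths, each inside one gadget. Gadgets have constant size, so the graph is $P_t$-free, and hence $S_{t,t,t}$-free, for a constant $t$.

### 4.2 Double triangles

Suppose that $\{a_1,b_1\},\{a_2,b_2\},\{a_3,b_3\}\in\mathcal C$ form a double triangle.

If $H_{\mathcal C}$ has no loops, then giving all vertices the list $\{a_1,a_2,a_3\}$ expresses 3-Coloring. Holyer's linear reduction from 3-Sat [12] shows that this problem is hard in line graphs, which are claw-free. So assume that $H_{\mathcal C}$ has a loop.

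**Lemma 13.** *There is a pair $\{u,p\}\in\mathcal C$ with $uu,up\in E(H)$.*

*Proof.* Among the looped vertices of $H_{\mathcal C}$, choose $u$ whose neighborhood in $H$ is inclusion-maximal. The set $W=\{w:\{u,w\}\in\mathcal C\}$ is nonempty and does not contain $u$. Suppose that $W\cap N(u)=\emptyset$.

Let $w\in W$ and let $p\in V(H_{\mathcal C})$ be adjacent to $w$. Then $w\in N(p)\setminus N(u)$. If $N(u)\subseteq N(p)$, then $u\in N(p)$, and so $p\in N(u)\subseteq N(p)$. Then $p$ is a looped vertex with a strictly larger neighborhood than $u$, which is impossible. Hence $\{u,p\}$ is a pair. Since $(u,p)\to(u,w)$, we get $p\in W$.

So no edge of $H_{\mathcal C}$ leaves $W$. Define $f(x,y)=y$ if $y\in W$ and $x\notin W$, and $f(x,y)=x$ otherwise. This is a conservative polymorphism of $H_{\mathcal C}$. For $w\in W$ it satisfies $f(u,w)=f(w,u)=w$, which contradicts the hardness of $\mathcal C$. ∎

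We build two *junctions*. Each has a triangle $x_1x_2x_3$ and three *terminals* $m_1,m_2,m_3$ with list $\{u,p\}$. We read $p$ as true and $u$ as false.

- In the *equality junction*, $x_i$ has list $\{a_i,b_i\}$. We impose $\{(a_1,a_2,a_3),(b_1,b_2,b_3)\}$ on the triangle, and $\{(a_i,u),(b_i,p)\}$ on each $(x_i,m_i)$.
- In the *clause junction*, $x_i$ has list $\{u,p\}$. We impose $\{(p,u,u),(u,p,u),(u,u,p)\}$ on the triangle, and equality on each $(x_i,m_i)$.

All listed triples are colorings of the triangle. So the first junction expresses that its terminals are equal, and the second that exactly one of them is true.

We reduce from Positive 1-in-3-Sat, which is hard by a linear reduction from 3-Sat [21]. Take a clause junction for each clause. For a variable with $k$ occurrences, take a chain of $k$ equality junctions in which consecutive ones share a terminal. For each occurrence, identify a free terminal of its own equality junction with the corresponding terminal of the clause. The colorings of this instance correspond to the satisfying assignments.

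Let $t$ exceed the size of both junctions, and suppose that the graph has an induced $S_{t,t,t}$. Terminals have degree at most two, so the center is a non-terminal vertex of some junction $J$. All three legs leave $J$, and they do so through three different terminals.

Thus $J$ has an induced tree containing $m_1,m_2,m_3$. Inside $J$, the vertex $x_i$ separates $m_i$ from the other two terminals. So this tree contains the triangle $x_1x_2x_3$, a contradiction. This completes the proof of Theorem 1. ∎

## 5 A counterexample to the conjecture

Let $H_0$ be obtained from the path $1,2,3,4,5$ by adding a vertex $0$ adjacent to $1,2,4,5$, and loops at $0$ and $1$. Its neighborhoods are as follows.

| $a$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| $N(a)$ | $0,1,2,4,5$ | $0,1,2$ | $0,1,3$ | $2,4$ | $0,3,5$ | $0,4$ |

The only containments between them are $N(1),N(3),N(5)\subsetneq N(0)$.

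We need one fact about factors [15, 17]. Let $H^*$ be the bipartite graph with vertices $a',a''$ for $a\in V(H)$, and edges $a'b''$ for $ab\in E(H)$. A *decomposition* of $H^*$ is a partition $(A,B,C)$ of its vertices such that

- $B\ne\emptyset$ and there are no edges between $A$ and $C$;
- $A$ has at least two vertices on one side of the bipartition;
- each vertex of $B$ is adjacent to all vertices of $A\cup B$ on the opposite side.

Factors are obtained by decomposing recursively. A connected graph $H$ is its own only factor if $H^*$ is connected and has no decomposition, and $H$ is not a *strong split graph*. The latter is a graph whose looped vertices form a clique and whose other vertices form an independent set.

*Proof of Theorem 2.* First we show that $H_0$ is obstructed. We have
$$(2,0)\to(1,5)\to(0,4)\to(5,3)\to(4,2).$$
So these five pairs lie in one class $\mathcal C$, and $H_{\mathcal C}=H_0$. By Lemma 3, every conservative polymorphism $f$ satisfies $f_{20}=f_{04}=f_{42}$.

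Three colors $c_1\in\{2,0\}$, $c_2\in\{0,4\}$, $c_3\in\{4,2\}$ have a common neighbor in $\{1,3,5\}$ unless $(c_1,c_2,c_3)$ is $(2,0,4)$ or $(0,4,2)$. The operation $f$ preserves this relation. In Boolean terms, the idempotent function $f_{20}$ preserves the not-all-equal relation, so it is a projection [20]. Hence $\mathcal C$ is hard.

The triples $(4,5,0)$ and $(0,1,2)$ form a double triangle whose pairs $\{4,0\},\{5,1\},\{0,2\}$ lie in $\mathcal C$. So $H_0$ is obstructed. The vertices $1',3',5',0'',2'',4''$ induce a six-cycle in $H_0^*$, so $H_0$ is not bi-arc [6].

Next we show that $H_0$ is its own only factor. It is not a strong split graph, and $H_0^*$ is connected. Suppose that $(A,B,C)$ is a decomposition of $H_0^*$.

Two vertices of $A$ on the same side have the same neighbors outside $A$, while their neighborhoods differ. So $A$ meets both sides. The neighborhood of a vertex of $B$ contains the neighborhood of each vertex of $A$ on its side. Therefore $B\subseteq\{0',0''\}$.

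The graph $H_0^*-\{0',0''\}$ is a path, and both $0'$ and $0''$ have neighbors on it. So $H_0^*-B$ is connected and $C=\emptyset$. Then $3',3''\in A$, but they are nonadjacent to $0''$ and $0'$, respectively. This contradicts $B\neq\emptyset$.

It remains to check the three conditions of the conjecture for $H_0$ itself. The pairs with at least two common neighbors are $\{0,2\}$, $\{1,2\}$, $\{0,4\}$, and $\{2,4\}$. Their common neighborhoods are $\{0,1\}$, $\{0,1\}$, $\{0,5\}$, and $\{0,3\}$, and none of these is a pair. So there is no predator. The loopless vertices induce a path, and the two looped vertices are comparable.

The conjecture thus predicts a subexponential algorithm for $\mathrm{LHom}(H_0)$ for every $t$, while Theorem 1 (b) excludes it under the ETH. ∎

## 6 Further research directions

The first question is whether the algorithm in Theorem 1 (a) can be made polynomial. Next, the value of $t$ in Theorem 1 (b) depends on $H$, and we have not tried to optimize it. A classification for every fixed claw, even for $S_{1,1,1}$, would need different gadgets.

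Finally, it would be interesting to extend Theorem 1 to digraphs. The proofs of Lemmas 3 and 13 use the symmetry of $H$. Without it, a class might express equality of three variables on a triangle but not the exactly-one relation. We expect this to give further tractable cases, solved by 2-Sat instead of matching.
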